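\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\ensuremath{\mathbf R}}
\newcommand{\Z}{\ensuremath{\mathbf Z}}
\newcommand{\Pro}{\ensuremath{\mathbf{RP}}}
\newcommand{\zd}{\ensuremath{\Z/2\Z}}
\newcommand{\A}{\ensuremath{\mathcal A}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tH}{\widetilde H}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definiz}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}
\title{The multiplicity of a cobordism class of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiple points of an immersion define mod 2 cohomology classes which are
invariant under cobordism. We prove that these classes are the only
obstruction to removing the $r$-tuple points by a cobordism, provided the
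$r$-tuple point manifold has dimension at most $r/2-1$. The ambient manifold
and the codimension are arbitrary. For hypersurfaces in an $n$-manifold this
settles all multiplicities above $(2n+1)/3$, and a Massey product shows that
the range is optimal up to an additive constant. In the $n$-sphere the
criterion fails at multiplicity $n/2$ whenever $n\geq8$ is a power of two.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N(M)$ be the cobordism group of codimension-one immersions in a closed
$n$-manifold $M$, and let $P_n=N(S^n)$. By the work of Wells and Vogel
(\cite{Wel,Vog}) this is the group of stable maps from $M_+$ to $\Pro^\infty$.
Benedetti and Silhol described it geometrically for oriented 3-manifolds
(\cite{BS}). Funar and Gini (\cite{FG}) studied an associated graded group for
$n\leq7$, and asked for a description valid in all dimensions.

A full computation would include the 2-primary stable homotopy groups of
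spheres, by the Kahn--Priddy theorem. One can ask instead what the geometric
invariants used in low dimensions determine in general. These invariants come
from multiple points: the parity $\theta_n$ of the number of $n$-tuple points
and, more generally, the homology classes of the self-intersection loci. If
one of them is non-zero, the corresponding multiple points are present in
every representative of the cobordism class. This paper is about the converse.
When can the $r$-tuple points be removed by a cobordism?

The question goes back to Banchoff's work on triple points of surfaces
(\cite{Ban}). Eccles related $\theta_n$ to the Hopf and Kervaire invariants
(\cite{Ecc1,Ecc2}). Carter proved that, apart from low dimensions, the
$n$-tuple and $(n-1)$-tuple points of a hypersurface in $\R^n$ can be removed
when $\theta_n$ vanishes (\cite{Car}). We know of no earlier criterion in
codimension one which goes beyond these two strata. Cobordism groups with
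restricted self-intersection were studied by Uchida and Sz\H{u}cs
(\cite{Uch,Szu}). In large codimension there are $r$-fold Whitney tricks
(\cite{Sal,MW}). For instance, Salikhov found a complete obstruction to removal
by regular homotopy, lying in a twisted framed bordism group, in a range which
requires the codimension to exceed $r$.

Throughout the paper no orientation is assumed, and (co)homology has
coefficients in $\zd$ unless others are shown. Let $f:F\to M$ be a generic
immersion of codimension $c\geq1$ of a closed manifold. Its $s$-tuple point
manifold $\Delta_s(f)$ has dimension $n-sc$ and comes with an immersion
$f_s:\Delta_s(f)\to M$. The normal bundle of $f_s$ is classified by a map
$\nu_s$ to $B_s=B(O(c)\wr\Sigma_s)$. Put
\[
\kappa_s(f,u)=(f_s)_!\,\nu_s^*(u)\in H^*(M),\qquad u\in H^*(B_s).
\]
Our main result is:

\begin{teo}\label{main}
Let $f$ be a generic immersion of codimension $c\geq1$ in a closed manifold
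$M$ of dimension $n\geq3$. Let $r\geq1$, let $d=n-rc$ be the dimension of
$\Delta_r(f)$, and assume
\[
2d+2\leq r.
\]
Then $f$ is cobordant in $M$ to an immersion without $r$-tuple points if and
only if $\kappa_s(f,u)=0$ for all $s\geq r$ and all $u\in H^*(B_s)$.
\end{teo}

\noindent The obstructions thus involve no stable homotopy groups, although
$d$ can be arbitrarily large. Write $\mu(f)$ for the least $k$ such that $f$
is cobordant to an immersion without $(k+1)$-tuple points. Write $\mu_H(f)$
for the largest $s$ such that some $\kappa_s(f,u)$ is non-zero, or $0$ if
there is none. In codimension one the theorem reads
\begin{equation}\label{formula}
\mu_H(f)\ \leq\ \mu(f)\ \leq\
\max\left\{\mu_H(f),\ \left\lfloor\frac{2n+1}{3}\right\rfloor\right\}.
\end{equation}
The threshold $2n/3$ is the true one:

\begin{teo}\label{sharp}
For every $n\geq31$ there are a closed $n$-manifold, a codimension-one
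immersion $f$ in it and an integer $r\geq 2n/3-13$ such that
$\mu_H(f)<r\leq\mu(f)$.
\end{teo}

Following \cite{FG}, let $Q_n\subseteq P_n$ be the subgroup of immersions
which bound in some compact $(n+1)$-manifold with boundary $S^n$.

\begin{teo}\label{spheres}
For $n\geq3$ every $f\in Q_n$ has $\mu(f)\leq(2n+1)/3$. If $n\geq8$ is a power
of two, then some $f\in Q_n$ has $\mu(f)\geq n/2$.
\end{teo}

\noindent For spheres the best linear bound therefore lies between $n/2$ and
$2n/3$. We have not determined it.

\vspace{0.2cm}

\noindent{\bf A sketch of proof}. Immersions are classified by a space $Y$,
and those without $r$-tuple points by a subspace $Y_{r-1}$
(section~\ref{filtration}). The classes $\kappa_s$ with $s\geq r$ are the
pull-backs of the ideal $H^*(Y,Y_{r-1})$. In section~\ref{invariants} we show
that, in a range, this ideal is free over $H^*(Y)$ and the Steenrod algebra
taken together. The proof combines homological stability for $B_s$ with the
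Milnor--Moore argument for Thom's splitting of $MO$. The analogous splitting
for the Thom spectrum of the symmetric groups is due to Bullett (\cite{Bul}),
and the joint use of the two module structures to Massey and Peterson
(\cite{MP}). In section~\ref{obstruction} we deduce that $Y_{r-1}$ agrees at
the prime 2, in the same range, with the fibre of a map from $Y$ to a product
of Eilenberg--MacLane spaces. A separate argument at odd primes completes the
proof of theorem~\ref{main}. In section~\ref{computations} we exhibit a
relation in the ideal just outside the range, which gives
theorem~\ref{sharp}, and we obtain the examples of theorem~\ref{spheres} from
Mahowald's family $\eta_j$.

\section{The multiplicity filtration}\label{filtration}

Fix $c\geq1$. An immersion is {\em generic} if it is self-transverse. The
manifold $\Delta_s(f)$ is the set of $s$-element subsets of $F$ on which $f$
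is constant. A {\em cobordism} is an immersion of a compact manifold in
$M\times I$, transverse to the boundary.

For a based space $W$ let $C(W)$ be the space of finite subsets of $\R^\infty$
with labels in $W$, where a point is erased when its label is the base point.
Put
\[
X=MO(c),\qquad Y=C(X),
\]
and let $Y_k\subset Y$ consist of the configurations with at most $k$ points.
The space $Y$ is a model for $QX=\Omega^\infty\Sigma^\infty X$. Its sum, the
juxtaposition of configurations, sends $Y_k\times Y_l$ to $Y_{k+l}$.

The configurations of $s$ points with all labels on the zero section
$BO(c)\subset X$ form a model for $B_s$. We denote by $\zeta:B_s\to Y$ the
inclusion, and by $\xi_s$ the universal bundle of rank $sc$ over $B_s$. The
space $Y_s$ is obtained from $Y_{s-1}$ by attaching the disk bundle of $\xi_s$
along its boundary. Hence $D_s=Y_s/Y_{s-1}$ is the Thom space of $\xi_s$, which
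is also the $s$-th extended power of $X$.

Given $f:F\to M$, lift an immersed tubular neighborhood of $F$ to an embedding
in $M\times\R^\infty$. Over each $x\in M$ lies a finite set, whose points are
labelled by the Thom map of the normal bundle. This defines
$\varphi_f:M\to Y$. We use the following results (see \cite{Vog,Sna,KS}).

\begin{teo}\label{KS}
\begin{enumerate}
\item The assignment $f\mapsto\varphi_f$ is a bijection from the cobordism
classes of codimension $c$ immersions in $M$ to $[M,Y]$.
\item There are stable maps $j_s:Y\to D_s$ whose restrictions to $Y_s$ are the
quotient maps; $j_1$ is the evaluation map of $QX$. For generic $f$ the
composite $j_s\varphi_f$ is the stable Pontryagin--Thom map of $(f_s,\nu_s)$.
\end{enumerate}
\end{teo}

The next statement is also known (\cite{KS,Szu}). We recall the reason.

\begin{prop}\label{compress}
One has $\mu(f)\leq k$ if and only if $\varphi_f$ is homotopic to a map into
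$Y_k$.
\end{prop}

\begin{proof}
If $f$ has no $(k+1)$-tuple points, neither has a thin tubular neighborhood,
so $\varphi_f(M)\subset Y_k$. Conversely let $\varphi:M\to Y_k$. The pairs
$(x,p)$ with $p$ a point of the configuration $\varphi(x)$ form a manifold
$\widetilde M$. It projects to $M$ by a local diffeomorphism with fibres of
cardinality at most $k$. The inverse of the bijection in theorem~\ref{KS} is
obtained by making the label map $\widetilde M\to X\setminus\{*\}$ transverse
to the zero section and taking the preimage, which is compact. The resulting
immersion has no $(k+1)$-tuple points. This condition is $C^1$-open, so the
immersion can be taken generic.
\end{proof}

We shall also need the homology of these spaces. Write $Q_iz=Q^{|z|+i}z$ for
the Dyer--Lashof operations.

\begin{teo}[\cite{CLM}, Part I, \S4]\label{CLM}
The ring $H_*(C(W))$ is polynomial on the classes
\[
Q_{i_1}\cdots Q_{i_l}x,\qquad l\geq0,\quad 1\leq i_1\leq\dots\leq i_l,
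\]
where $x$ runs through homogeneous classes which, with the class of the base
point, form a basis of $H_*(W)$. Give such a generator weight $2^l$, and let
weights add under products. The homology of the subspace of configurations
with at most $k$ points injects, and it is spanned by the monomials of weight
at most $k$.
\end{teo}

\noindent A generator as above has degree at least $2^l(|x|+1)-1$. For
$W=BO(c)_+$ one has $C(W)=\coprod_sB_s$, and $H_*(B_s)$ is spanned by the
monomials of weight exactly $s$.

\section{Cohomological invariants}\label{invariants}

\begin{definiz}
Let $I_k$ be the kernel of the restriction $H^*(Y)\to H^*(Y_k)$.
\end{definiz}

\noindent The restriction is onto, so $I_k=H^*(Y,Y_k)$. This ideal vanishes in
degrees less than $(k+1)c$. Writing $U_s$ for the Thom class of $\xi_s$, we
have
\begin{equation}\label{graded}
I_{s-1}/I_s=H^*(Y_s,Y_{s-1})=H^*(B_s)\,U_s.
\end{equation}
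This identification respects the action of the Steenrod algebra $\A$. It also
respects the action of $H^*(Y)$, which operates on the right side through
$\zeta^*$, because the attached disk bundle retracts onto its zero section.

\begin{prop}\label{kappa}
One has $\mu_H(f)\leq k$ if and only if $\varphi_f^*I_k=0$. In particular
$\mu_H$ is a cobordism invariant and $\mu_H(f)\leq\mu(f)$.
\end{prop}

\begin{proof}
By theorem~\ref{KS} the class $j_s^*(uU_s)$ belongs to $I_{s-1}$ and projects
to $uU_s$ in (\ref{graded}). Hence these classes, for $s>k$, span $I_k$. The
same theorem gives $\varphi_f^*j_s^*(uU_s)=\kappa_s(f,u)$. The inequality
follows from proposition~\ref{compress}.
\end{proof}

\begin{oss}
The stable tangent bundle of $\Delta_s(f)$ is $f_s^*TM-\nu_s^*\xi_s$. So, by
Poincar\'e duality, the classes $\kappa_s(f,u)$ vanish for all $u$ exactly
when $(f_s,\nu_s)$ is zero in the unoriented bordism group of $M\times B_s$.
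\end{oss}

To understand (\ref{graded}) we let $s$ grow. Let $[1]\in H_0(B_1)$ be the
class of a point. Multiplication by $[1]$ is induced by the stabilization
$B_s\to B_{s+1}$, and the limit
\[
H_*(B_\infty)=\Big(\bigoplus_sH_*(B_s)\Big)\Big/([1]-1)
\]
is a connected Hopf algebra of finite type. The following is the usual
stability range.

\begin{lem}\label{stability}
The map $H_j(B_s)\to H_j(B_\infty)$ is an isomorphism for $2j\leq s$.
\end{lem}

\begin{proof}
By theorem~\ref{CLM} multiplication by $[1]$ is injective. Its cokernel in
$H_*(B_{s+1})$ is spanned by the monomials of weight $s+1$ not containing
$[1]$. Every generator other than $[1]$ has degree at least half its weight.
Hence the cokernel lies in degrees at least $(s+1)/2$.
\end{proof}

\begin{lem}\label{freeY}
The map $\zeta^*$ embeds $H^*(Y)$ in $H^*(B_\infty)$ as a sub-Hopf algebra,
and $H^*(B_\infty)$ is a free $H^*(Y)$-module.
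\end{lem}

\begin{proof}
The map $\zeta:C(BO(c)_+)\to C(X)$ is induced by the zero section. In homology
it preserves products, coproducts and Dyer--Lashof operations. It sends $[1]$
to $1$, since $Y$ is connected. So it induces a map of Hopf algebras
$H_*(B_\infty)\to H_*(Y)$.

The zero section is injective in cohomology, as it sends $uU_1$ to $uw_c$. It
is therefore onto in homology, and theorem~\ref{CLM} shows that $\zeta_*$ is
onto. Finally, a connected Hopf algebra is free over a sub-Hopf algebra.
\end{proof}

\noindent The last assertion is a case of the Milnor--Moore theorem
(\cite{MM}, theorem 4.4): if $H$ is a connected Hopf algebra over a field and
$T$ is a connected $H$-module coalgebra such that $h\mapsto h\cdot1$ is
injective, then $T$ is a free $H$-module. We now apply it a second time.

Let $T=H^*(B_\infty)\,U$ be the limit of the modules (\ref{graded}), regraded
so that $U$ has degree zero. Here $\Sq\,U=w(\xi)U$, where $w(\xi)$ is the limit
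of the total Stiefel--Whitney classes of the $\xi_s$.

\begin{prop}\label{freeT}
There are homogeneous elements $v_\alpha\in T$ such that the elements
$\Sq^Iv_\alpha$, with $I$ admissible, form a basis of $T$ over $H^*(Y)$.
\end{prop}

\begin{proof}
Give $T$ the coproduct $\Delta(uU)=\Delta(u)\,(U\otimes U)$. It is $\A$-linear,
because $\Delta w(\xi)=w(\xi)\otimes w(\xi)$. The subspace $\tH^*(Y)\cdot T$ is
a coideal and an $\A$-submodule. Hence
\[
\overline T=T/\tH^*(Y)\cdot T
\]
is a connected $\A$-module coalgebra. We claim that $a\mapsto aU$ is injective
from $\A$ to $\overline T$.

There is a map $\beta$ from $\Pro^\infty$ to $B_1$ or $B_2$ such that
$\zeta\beta$ is null-homotopic and $\beta^*\xi$ is stably the tautological
line bundle $\gamma$. For $c\geq2$ take the classifying map
$\Pro^\infty\to B_1$ of $\gamma\oplus\R^{c-1}$. A nowhere zero section pushes
the label to the base point. For $c=1$ take $B\Sigma_2\subset B_2$, the space
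of pairs of points which both carry one fixed label. The bundle is the
permutation bundle $\gamma\oplus\R$, and the common label can be moved to the
base point along a path.

The sum of $m$ copies of $\beta$ gives an $\A$-linear map from $\overline T$
to $H^*((\Pro^\infty)^m)$ which sends $U$ to the product $t_1\cdots t_m$ of
the one-dimensional generators. No non-zero element of $\A$ of degree at most
$m$ annihilates this product. As $m$ is arbitrary, the claim follows.

By the Milnor--Moore theorem $\overline T$ is free over $\A$. Lift a basis to
elements $v_\alpha\in T$. The $\Sq^Iv_\alpha$ project to a vector space basis
of $\overline T$, and $T$ is free over $H^*(Y)$ by lemma~\ref{freeY}. So they
form a basis of $T$.
\end{proof}

We say that a homogeneous family in a graded $H^*(Y)$-module is a {\em basis
through degree $e$} if the map from the free module on that family is
bijective in degrees at most $e$.

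\begin{teo}\label{free}
Let $r\geq1$ and $e\leq rc+r/2$. There is a finite homogeneous family
$y_\lambda\in I_{r-1}$ such that the $\Sq^Iy_\lambda$, with $I$ admissible,
form a basis of $I_{r-1}$ through degree $e$.
\end{teo}

\begin{proof}
For each pair $\lambda=(s,\alpha)$ with $s\geq r$ and $sc+|v_\alpha|\leq e$,
restrict $v_\alpha$ to $H^*(B_s)U_s$ and lift it to $y_\lambda\in I_{s-1}$.
Filter the free module on the symbols $\Sq^Iy_\lambda$ by $s$. Its map to
$I_{r-1}$ is filtered, because each $I_{s-1}$ is an $\A$-stable ideal.

In the $s$-th quotient only the groups $H^j(B_s)$ with $j\leq e-sc\leq s/2$
contribute to degrees at most $e$. By lemma~\ref{stability} and
proposition~\ref{freeT}, the map of quotients is bijective in those degrees.
Both filtrations are finite in each degree, so the statement follows.
\end{proof}

\section{Obstruction theory}\label{obstruction}

Maps are replaced by inclusions into their mapping cylinders whenever we form
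relative groups.

\subsection{Killing the invariants}

\begin{lem}\label{fibre}
Let $q=rc\geq3$ and let $y_\lambda\in I_{r-1}$ be a finite family of non-zero
homogeneous elements. The inclusion of $Y_{r-1}$ factors through the homotopy
fibre $E$ of
\[
y=(y_\lambda):Y\longrightarrow K=\prod_\lambda K(\zd,|y_\lambda|).
\]
Moreover there are classes $\iota_\lambda\in H^*(Y,E)$, restricting to
$y_\lambda\in H^*(Y,Y_{r-1})$, such that the $\Sq^I\iota_\lambda$ form a basis
of $H^*(Y,E)$ through degree $2q-2$.
\end{lem}

\begin{proof}
Represent $y$ by a map of pairs $(Y,Y_{r-1})\to(K,*)$. A point of $E$ is a
point $x\in Y$ with a path from $y(x)$ to $*$. Constant paths give the map
$Y_{r-1}\to E$. Evaluation of the paths gives a map $(Y,E)\to(K,*)$, and we let
$\iota_\lambda$ be the pull-backs of the fundamental classes.

The pair $(Y,E)$ fibres over $Y$, the fibre being the cone on $\Omega K$
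relative to $\Omega K$. The factors of $\Omega K$ have degree at least $q-1$.
By Serre's computation of the cohomology of Eilenberg--MacLane spaces, the
$\Sq^I\iota_\lambda$ restrict to a vector space basis of the cohomology of this
fibre in degrees at most $2q-2$. Hence the corresponding rows of the Serre
spectral sequence have constant coefficients and consist of permanent cycles.
Then $E_2=E_\infty$ in total degrees at most $2q-2$, which proves the claim.
\end{proof}

\subsection{Proof of the main theorem}

The condition is necessary by proposition~\ref{kappa}. For the converse we may
assume $d\geq0$, and then $r\geq2$. If $c=1$ then $r\geq3$, since $r=2$ would
force $n=2$. In all cases $q=rc\geq3$ and
\[
d+1\leq\lfloor r/2\rfloor\leq q-2.
\]
Thus $e=n+1=q+d+1$ satisfies both $e\leq rc+r/2$ and $e\leq2q-2$.

Take the family $y_\lambda$ of theorem~\ref{free} and the space $E$ of
lemma~\ref{fibre}. The map $H^*(Y,E)\to H^*(Y,Y_{r-1})$ sends a basis to a
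basis through degree $n+1$. The exact sequence of the triple gives
\begin{equation}\label{modtwo}
H^j(E,Y_{r-1})=0\qquad\text{for }j\leq n.
\end{equation}
By hypothesis and proposition~\ref{kappa} all $\varphi_f^*y_\lambda$ vanish,
so $\varphi_f$ lifts to $E$. In view of proposition~\ref{compress}, it is
enough to prove the following.

\begin{prop}
Every map from a complex of dimension at most $n$ to $E$ is homotopic to a map
into $Y_{r-1}$.
\end{prop}

\begin{proof}
All the spaces involved are of finite type.

Suppose first $c\geq2$. Then $Y_{r-1}$ and $E$ are simply connected. The
reduced homology of $MO(c)$ with coefficients in $\Z[1/2]$ vanishes in degrees
less than $2c$. So that of its extended power $D_s$ vanishes in degrees less
than $2sc$. As $E\to Y$ is a $\Z[1/2]$-homology equivalence and $n<2q$, we get
$H_j(E,Y_{r-1};\Z[1/2])=0$ for $j\leq n$. Together with (\ref{modtwo}) this
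shows that the pair $(E,Y_{r-1})$ is $n$-connected, and we are done.

Now let $c=1$, so that $Y_1=X\simeq\Pro^\infty$. In this case we do not claim
that the pair is $n$-connected. The maps
\[
X\longrightarrow Y_{r-1}\longrightarrow E\longrightarrow Y
\]
are all isomorphisms on fundamental groups. Indeed $\pi_1(X)\to\pi_1(Y)=P_1$
is an isomorphism of groups of order two, the pair $(Y,Y_{r-1})$ is
2-connected, and $\Omega K$ is simply connected.

By the Gysin sequence, (\ref{modtwo}) holds also for the universal covers,
which are double covers. Localizing these at 2 and applying the relative
Hurewicz theorem, we find that
\[
G_j=\pi_j(E,Y_{r-1}),\qquad 2\leq j\leq n,
\]
are finite abelian groups of odd order.

The homotopy groups of $Y=Q\Pro^\infty$ are finite 2-groups, hence so are those
of $E$. Therefore the universal cover of $E$ is acyclic over $\Z[1/2]$. The
universal cover of $X$ is contractible. By the transfer,
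\[
H^*(E,X;G_j)=0
\]
for the local systems $G_j$, $j\leq n$. The obstruction to deforming the
identity of $E$, relative to $X$, so that it sends the $j$-skeleton into
$Y_{r-1}$ lies in $H^j(E,X;G_j)$. Hence the identity of $E$ is homotopic to a
map sending the $n$-skeleton into $Y_{r-1}$. Cellular approximation concludes
the proof.
\end{proof}

\noindent This proves theorem~\ref{main}. For $c=1$ its hypothesis is
$r>(2n+1)/3$, which gives (\ref{formula}).

\begin{oss}
The proof shows that only the classes $\varphi_f^*y_\lambda$ need to be
checked, and one may take $y_{(s,\alpha)}=j_s^*v_\alpha$. For $c=1$ the groups
$H^1(B_\infty)$ and $H^1(Y)$ have ranks 2 and 1, so $\overline T$ is spanned by
$\Sq^1U$ in degree one. Hence for $d\leq1$ only the classes $\kappa_s(f,1)$
matter. These are dual to the James--Hopf invariants used in \cite{FG}. For
$M=S^n$, $n\geq5$ and $r=n-1$, the single condition left is $\theta_n(f)=0$,
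as in Carter's theorem.
\end{oss}

\section{Explicit computations}\label{computations}

From now on $c=1$. Let $t\in H^1(X)$ be the generator and let $e_i\in H_i(X)$
be dual to $t^i$, with $e_0=1$.

\subsection{A secondary obstruction}

Put $p_i=j_1^*(t^i)\in H^i(Y)$ for $i\geq1$. The evaluation map $j_1$ kills
decomposable classes and Dyer--Lashof operations in positive degrees. Hence
$p_i$ is primitive, and it is dual to $e_i$ in the monomial basis of
theorem~\ref{CLM}. Let
\[
b=Q_1e_1\in H_3(Y),
\]
a generator of weight 2, and let $u_m\in H^{3m}(Y)$ be dual to $b^m$.

\begin{lem}\label{syzygy}
\begin{enumerate}
\item $u_m\notin I_{2m}$, while $p_iu_m\in I_{2m}$ for all $i\geq1$.
\item $H^*(Y)$ is a free module over the polynomial ring on $p_1$ and $p_3$.
\end{enumerate}
\end{lem}

\begin{proof}
The monomial $b^m$ has weight $2m$, so $u_m\notin I_{2m}$. Cap product with
the primitive class $p_i$ is a derivation of $H_*(Y)$. It sends $e_j$ to
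$e_{j-i}$. It sends every $Q^sz$ to zero, because the coproduct of $Q^sz$ is a
sum of terms $Q^{s'}z'\otimes Q^{s''}z''$. So the only monomial on which
$p_iu_m$ is non-zero is $e_ib^m$, of weight $2m+1$.

The sum map $X\times X\to Y$ pulls $p_1$ and $p_3$ back to $t_1+t_2$ and
$t_1^3+t_2^3$, which are algebraically independent. Thus $p_1$ and $p_3$
generate a polynomial sub-Hopf algebra, and the Milnor--Moore theorem applies.
\end{proof}

\noindent The lemma gives the relation $p_3\cdot(p_1u_m)=p_1\cdot(p_3u_m)$ in
$I_{2m}$. It has degree $3m+4$, whereas theorem~\ref{free} gives freeness
through degree $3m+1$. The associated secondary operation is a Massey product.

\begin{definiz}
A map $\varphi:Z\to Y$ is {\em $m$-obstructed} if $\varphi^*I_{2m}=0$ and the
Massey product
\[
\langle\varphi^*p_1,\varphi^*u_m,\varphi^*p_3\rangle\subseteq H^{3m+3}(Z)
\]
does not meet $\varphi^*H^*(Y)$.
\end{definiz}

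\noindent An $m$-obstructed map is not homotopic to a map into $Y_{2m}$.
Indeed the Massey product is already defined on $Y_{2m}$, and every cohomology
class of $Y_{2m}$ comes from $Y$.

\begin{lem}\label{base}
There is a 4-obstructed map $\varphi_0:M_0\to Y$, where $M_0$ is a closed
manifold of dimension 31.
\end{lem}

\begin{proof}
Apply lemma~\ref{fibre} with $r=9$ to a vector space basis of $I_8$ in degrees
at most 15. We obtain $Y_8\to E\to Y$ such that $H^*(Y,E)$ is free over
$H^*(Y)$ through degree 16. The product $\langle p_1,u_4,p_3\rangle$ is defined
on $E$. We claim that it does not meet the image of $H^{15}(Y)$.

Let $a,u,a'$ be cocycles on $Y$ representing $p_1,u_4,p_3$. An element of the
Massey product is represented on $E$ by $\alpha a'+a\beta$, where
$\delta\alpha=au$ and $\delta\beta=ua'$ on $E$. Extend the cochains
$\alpha,\beta$ to $Y$ and put
\[
x=[au+\delta\alpha]\in H^{13}(Y,E),\qquad
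x'=[ua'+\delta\beta]\in H^{15}(Y,E).
\]
The connecting homomorphism sends our element to $p_3x+p_1x'\in H^{16}(Y,E)$.
If the element comes from $Y$, then $p_3x=p_1x'$. By freeness and
lemma~\ref{syzygy}, $x=p_1x''$ for some $x''\in H^{12}(Y,E)$. The image of $x$
in $H^*(Y)$ is $p_1u_4$, and $p_1$ is not a zero divisor. So $u_4$ is the image
of $x''$. Then $u_4$ vanishes on $E$, hence on $Y_8$, contrary to
lemma~\ref{syzygy}. This proves the claim.

Let $Z$ be the 15-skeleton of a CW model of $E$ with finite skeleta. The
restriction $H^j(E)\to H^j(Z)$ is bijective for $j<15$ and injective for
$j=15$. So the Massey product on $Z$, with its indeterminacy, is the image of
the one on $E$, and it still misses the image of $H^{15}(Y)$. Also $I_8$
vanishes on $Z$ in all degrees. Hence $Z\to Y$ is 4-obstructed.

Embed a 15-dimensional simplicial model of $Z$ in $\R^{31}$ and let $M_0$ be
the double of a smooth regular neighborhood. It retracts onto $Z$. The
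composite $M_0\to Z\to Y$ is 4-obstructed, as one sees by restricting to $Z$.
\end{proof}

Each further step from $m$ to $m+1$ costs only three dimensions.

\begin{prop}\label{product}
For every $m\geq4$ there is an $m$-obstructed map from a closed manifold of
dimension $3m+19$.
\end{prop}

\begin{proof}
We have $p_1\cap b=0$ in $H_*(Y_2)$. By the Gysin sequence $b$ comes from the
connected double cover of $Y_2$ defined by $p_1$. By Thom's theorem
(\cite{Tho}) there are a closed connected 3-manifold $L$ and a map
$\psi:L\to Y_2$ with $\psi_*[L]=b$ and $\psi^*p_1=0$. Since
$\langle p_3,b\rangle=0$, we also have $\psi^*p_3=0$.

Put $L'=L^{m-4}$ and $M=L'\times M_0$, and let $\varphi:M\to Y$ be the sum of
$m-4$ copies of $\psi$ and of $\varphi_0$. Its image in homology has weight at
most $2(m-4)+8=2m$, so $\varphi^*I_{2m}=0$. By primitivity
$\varphi^*p_i=1\otimes\varphi_0^*p_i$ for $i=1,3$.

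Let $\epsilon:H^*(M)\to H^*(M_0)$ be evaluation on $[L']$. For $v\in H^*(Y)$ we
have $\epsilon\varphi^*v=\varphi_0^*v'$, where $v'$ is defined by
\[
\langle v',z\rangle=\langle v,b^{m-4}z\rangle.
\]
In particular $\epsilon\varphi^*u_m=\varphi_0^*u_4$.

By the Eilenberg--Zilber theorem, Massey products on $M$ can be computed in
the differential algebra $C^*(L')\otimes C^*(M_0)$. There evaluation on a
fundamental cycle of $L'$ is a chain map of $C^*(M_0)$-bimodules. Representing
the two outer classes by cocycles in $1\otimes C^*(M_0)$, we get
\[
\epsilon\,\langle\varphi^*p_1,\varphi^*u_m,\varphi^*p_3\rangle\subseteq
\langle\varphi_0^*p_1,\varphi_0^*u_4,\varphi_0^*p_3\rangle .
\]
If the first product contained $\varphi^*v$, the second would contain
$\varphi_0^*v'$. This is excluded by lemma~\ref{base}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{sharp}]
Let $m=\lfloor(n-19)/3\rfloor\geq4$ and $r=2m+1$, so that $r\geq2n/3-13$.
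Multiply the manifold of proposition~\ref{product} by a point, $S^1$ or $S^2$
to reach dimension $n$, and compose $\varphi$ with the projection. This map
kills $I_{r-1}$ and is not homotopic to a map into $Y_{r-1}$. By
propositions~\ref{kappa} and~\ref{compress}, the corresponding immersion has
$\mu_H(f)<r\leq\mu(f)$.
\end{proof}

\subsection{Immersions in spheres}

An immersion $f$ in $S^n$ lies in $Q_n$ exactly when $\varphi_f$ is zero in the
unoriented bordism group of $Y$. The sphere has trivial Stiefel--Whitney
classes, so this means $(\varphi_f)_*[S^n]=0$, that is, $\mu_H(f)=0$. The
upper bound in theorem~\ref{spheres} is therefore a case of (\ref{formula}).

We recall the Kahn--Priddy theorem (\cite{KP}): there is a stable map
$\lambda:X\to S^0$ such that the induced map $QX\to Q_0S^0$ has a homotopy
section after localization at 2.

\begin{oss}
The group $Q_n$ is large. It contains $2P_n$, as observed in \cite{FG}.
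According to the recent proof of the Curtis conjecture in \cite{OAI}, the
mod 2 Hurewicz map of $Q_0S^0$ vanishes in positive degrees other than
$1,2,3,6,7,14,30,62,126$. In all remaining dimensions $Q_n$ then contains the
Kahn--Priddy summand, a copy of the whole 2-primary stable $n$-stem. We do not
use this below.
\end{oss}

\begin{coroll}
For $n\geq5$, every immersion of a closed orientable $(n-1)$-manifold in $S^n$
has $\mu(f)\leq(2n+1)/3$.
\end{coroll}

\begin{proof}
The map $\varphi_f$ factors through $C(S^1)$, whose homology is polynomial on
primitive generators. The class $(\varphi_f)_*[S^n]$ is primitive, so it is a
sum of $2^a$-th powers of generators. Every generator other than $e_1$ has
weight at most $2/3$ of its degree. The coefficient of $e_1^n$, the only
monomial of degree and weight $n$, is $\theta_n(f)$. By Eccles' theorem
(\cite{Ecc1}) it vanishes on orientable hypersurfaces unless $n=1,2,4$. Hence
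$\mu_H(f)\leq2n/3$, and (\ref{formula}) applies.
\end{proof}

For the lower bound we use the complexes by which Mahowald constructed
$\eta_j$. They are stable summands of $\Omega^2S^9$.

\begin{teo}[\cite{Mah}]\label{mahowald}
Let $n=2^j\geq8$. There are a finite complex $Z$, whose cells other than the
base point have dimensions between $7n/8$ and $n-1$, and stable maps
\[
S^n\stackrel{g}{\longrightarrow}Z\stackrel{h}{\longrightarrow}S^0
\]
with the following properties. The group $H^{n-1}(Z)$ has a single non-zero
element $z$. In the mapping cone of $g$ one has $\Sq^2z\neq0$. In the mapping
cone of $h$ the operation $\Sq^n$ is non-zero on the bottom class.
\end{teo}

Replacing $h$ by an odd multiple, we may assume that its order is a power of
two. By the Kahn--Priddy theorem $h=\lambda h'$ for a stable map $h':Z\to X$.
Naturality of $\Sq^n$ for the map between the cones of $h$ and $\lambda$ gives
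\[
h'^*(t^{n-1})=z.
\]
Let $y=h'g\in\pi_n^s(X)=P_n$. By the Freudenthal theorem $g$ is represented by
a map of spaces. So the map $S^n\to Y$ corresponding to $y$ factors through
$Z$. Since $H_n(Z)=0$, we have $y\in Q_n$.

\begin{prop}\label{wone}
If $f:F\to S^n$ represents $y$, then $w_1(F)^{n/2-1}\neq0$.
\end{prop}

\begin{proof}
Put $k=n/2-1$, and let $\iota$ be the fundamental class of $K=K(\zd,k)$. Compose
the Thom diagonal with the map classifying $w_1^k$ to get
\[
\rho:X=MO(1)\longrightarrow MO(1)\wedge BO(1)_+\longrightarrow X\wedge K,
\qquad \rho^*(t^a\otimes\iota)=t^{a+k}.
\]
The stable map $y$ factors through the Thom space of the normal line bundle
$\nu$ of $f$, and $w_1(\nu)=w_1(F)$. Suppose $w_1(F)^k=0$. Then $\rho$ is
null-homotopic on that Thom space, so $\rho h'g=0$. Hence $\rho h'$ extends to
a stable map $\bar\rho$ from the mapping cone of $g$ to $X\wedge K$.

The total square sends $t+t^2+t^4+\cdots$ to $t$. By the Cartan formula
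\[
\Sq\Big(\sum_{s\geq0}t^{2^s}\otimes\iota\Big)=t\otimes\Sq\,\iota.
\]
In degree $n+1$ the right side is $t\otimes\Sq^{k+2}\iota=0$. This gives the
relation
\[
\sum_{s=0}^{j-1}\Sq^{n/2+2-2^s}(t^{2^s}\otimes\iota)=0.
\]
Apply $\bar\rho^*$ to it. For $s\leq j-2$ the class $t^{2^s}\otimes\iota$ has
degree less than $3n/4$, so it maps to zero. For $s=j-1$ it maps to
$h'^*(t^{n-1})=z$. We obtain $\Sq^2z=0$ in the cone of $g$, contrary to
theorem~\ref{mahowald}.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{spheres}]
Let $f:F\to S^n$ be a generic representative of $y$. Let $m_s\in H^{s-1}(F)$
be the class dual to the $s$-tuple points in the source, with $m_1=1$.
Herbert's formula (\cite{Her}, see also \cite{EG}) states that
\[
f^*\kappa_s(f,1)=m_{s+1}+w_1(\nu)\,m_s .
\]
The left side vanishes for $0<s<n$, so $m_{n/2}=w_1(F)^{n/2-1}$. This class is
non-zero by proposition~\ref{wone}. Hence $f$ has points of multiplicity
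$n/2$.
\end{proof}

\end{document}
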